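# Polynomial termination of the light λ-calculus with references, by counting nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunel and Madet used an indexed quantitative realizability model to prove that their light λ-calculus with higher-order store and recursive types terminates in polynomially many steps. We give a short, direct proof by counting the syntax nodes that ever exist during a run. A program of size $n$ and depth $d$ gives rise to at most $n^{2^d}$ nodes, and each node accounts for at most two machine steps. We also show that the degree $2^d$ is optimal.

## 1. The result and earlier proofs

The main theorem of Brunel and Madet [2, Theorem 1] states that there are polynomials $P_d$ such that every well-typed program $M$ of their calculus $\lambda^{\mathsf{Reg},\mu}_{\mathrm{LAL}}$ terminates within $P_{d(M)}(|M|)$ machine steps. We prove it in the following form.

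**Theorem.** *Let $M$ be a typable term, open or closed, of size $n$ and depth $d$. Every run of the machine from $\langle M,\diamond,\emptyset\rangle$ has at most $2n^{2^d}$ steps.*

### Earlier proofs

Polynomial bounds for light logics go back to Girard [7] and Asperti [1]. They normalize depth by depth, and each round at most squares the size. A call-by-value machine does not follow that order. Three approaches to other evaluation orders are known.

- **Semantics.** For pure systems, Dal Lago [5] uses context semantics, and Dal Lago and Hofmann [6] use realizability over a resource monoid. The proof in [2] combines such a monoid with biorthogonality, a depth-indexed interpretation of types and stores, and an adequacy theorem. It leaves $P_d$ implicit.

- **Reordering.** Terui [10] transforms any reduction of the pure light affine λ-calculus into a depth-by-depth one. Madet [8] extends this method to a strictly linear calculus with regions and threads. His is the most elementary earlier proof I know that handles a store. It embeds call-by-value in a larger reduction relation, sorts the steps by a swapping lemma, and bounds the sorted sequence through an unfolding transformation. He remarks that "there appears to be no direct combinatorial argument to bound a call-by-value evaluation strategy by a polynomial."

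- **A decreasing measure.** Capdevielle [3] bounds a Krivine-style machine for dual light affine logic with booleans, without a store. He uses a recursively defined measure on pairs of vectors. This is the work closest in spirit to ours.

### What is new

The contribution is a direct counting proof. It needs no model, reordering, auxiliary calculus or decreasing measure. Typing is used once, to read off three syntactic properties of the initial program.

The key observation is that the machine substitutes only closed values and never evaluates inside a box $!V$. A box has at most one free variable occurrence, so **a box changes at most once in its life**. This lets us apply Girard's squaring estimate to the whole run, in the order in which it happens. The store needs no separate argument, because it only moves values.

The squaring pattern and the idea that boxes merge along chains are Girard's. The resulting additive growth of duplicable terms is also used in [3]. Depths for stored values come from Madet and Amadio [9]. Counting by depth along an unsorted run appears, for elementary bounds, in [4]. No result of these papers is assumed below.

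## 2. The language

We recall the definitions of [2]. Here $r$ ranges over regions, $\overline m$ over numerals, $\star$ over arithmetic operations, and $\dagger$ over $\{!,\S\}$.

$$
\begin{aligned}
V &::= x \mid \lambda x.M \mid r \mid () \mid \overline m \mid \dagger V\\
M &::= V \mid MM \mid V\star V \mid \dagger M \mid \mathsf{let}\ {\dagger x}=V\ \mathsf{in}\ M \mid \mathsf{get}(r)\mid \mathsf{set}(r,V)
\end{aligned}
$$

Terms are syntax trees, taken up to renaming of bound variables. The *size* $|M|$ is the number of nodes. The *depth* of a node is the number of $!$ and $\S$ nodes strictly above it, and $d(M)$ is the largest depth of a node of $M$. A *box* is a subterm $!N$. The depth of a box is the depth of its root.

### The machine

A configuration $\langle M,E,S\rangle$ consists of a term, a stack, and a multiset of assignments $r\Leftarrow V$. The empty stack is $\diamond$. The *search steps* are

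$$
\begin{aligned}
\langle MN,E,S\rangle&\to\langle N,M\odot E,S\rangle\\
\langle V,M\odot E,S\rangle&\to\langle M,V\cdot E,S\rangle\\
\langle \dagger M,E,S\rangle&\to\langle M,\dagger\cdot E,S\rangle\quad\text{if $M$ is not a value}\\
\langle V,\dagger\cdot E,S\rangle&\to\langle \dagger V,E,S\rangle
\end{aligned}
$$

and the *reduction steps* are

$$
\begin{aligned}
\langle \lambda x.M,V\cdot E,S\rangle&\to\langle M[V/x],E,S\rangle\\
\langle \mathsf{let}\ {\dagger x}={\dagger V}\ \mathsf{in}\ M,E,S\rangle&\to\langle M[V/x],E,S\rangle\\
\langle \overline{m_1}\star\overline{m_2},E,S\rangle&\to\langle \overline{m_1\star m_2},E,S\rangle\\
\langle \mathsf{get}(r),E,(r\Leftarrow V)\uplus S\rangle&\to\langle V,E,S\rangle\\
\langle \mathsf{set}(r,V),E,S\rangle&\to\langle (),E,(r\Leftarrow V)\uplus S\rangle .
\end{aligned}
$$

Reading is nondeterministic and blocks on an empty region. The theorem covers all runs.

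### Typing

A fixed region context $R$ gives each region a pair $(\delta_r,A)$. A variable context gives each variable a *usage* $u\in\{\lambda,\S,!\}$ and a type. We write $\Gamma_u$ when all usages are $u$. Contexts joined by a comma are disjoint.

The axioms are $x:(\lambda,A)\vdash^\delta x:A$, $\ \vdash^\delta():\mathsf{Unit}$, $\ \vdash^\delta\overline m:\mathsf N$, and $\vdash^{\delta_r} r:\mathsf{Reg}_rA$ for $r:(\delta_r,A)\in R$. The rules are:

$$
\frac{\Gamma,x:(\lambda,A)\vdash^\delta M:B}{\Gamma\vdash^\delta\lambda x.M:A\multimap B}\qquad
\frac{\Gamma\vdash^\delta M:A\multimap B\quad\Delta\vdash^\delta N:A}{\Gamma,\Delta\vdash^\delta MN:B}\qquad
\frac{\Gamma\vdash^\delta V:\mathsf N\quad\Delta\vdash^\delta W:\mathsf N}{\Gamma,\Delta\vdash^\delta V\star W:\mathsf N}
$$

$$
\frac{\Gamma\vdash^\delta M:B}{\Gamma,x:(u,A)\vdash^\delta M:B}\qquad
\frac{\Gamma,x:(!,A),y:(!,A)\vdash^\delta M:B}{\Gamma,z:(!,A)\vdash^\delta M[z/x,z/y]:B}\qquad
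\frac{\Gamma\vdash^\delta V:\dagger A\quad\Delta,x:(\dagger,A)\vdash^\delta M:B}{\Gamma,\Delta\vdash^\delta\mathsf{let}\ {\dagger x}=V\ \mathsf{in}\ M:B}
$$

$$
\frac{\Gamma_\lambda\vdash^\delta V:A\quad|\Gamma|\le1}{\Gamma_!\vdash^{\delta+1}{!V}:{!A}}\qquad
\frac{\Gamma_\lambda,\Delta_\lambda\vdash^\delta M:A}{\Gamma_\S,\Delta_!\vdash^{\delta+1}\S M:\S A}\qquad\text{(promotions)}
$$

$$
\frac{\vdash^\delta r:\mathsf{Reg}_rA}{\vdash^\delta\mathsf{get}(r):A}\qquad
\frac{\vdash^\delta r:\mathsf{Reg}_rA\quad\Gamma\vdash^\delta V:A}{\Gamma\vdash^\delta\mathsf{set}(r,V):\mathsf{Unit}}
$$

In addition, the type of a judgment may be changed from $\mu X.A$ to $A[\mu X.A/X]$, or back.

We state $!$-promotion with at most one variable, as the text of [2] describes it. This includes the rule displayed there. We omit the further conditions that [2] puts on well-typed programs, such as guarded recursive types and region contents of type $\S B$. Omitting them only enlarges the set of programs covered.

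## 3. The proof

Free variables of the initial program are never substituted or captured, so during a run we regard them as constants. A subterm is then *closed* if it contains the binders of all its variable occurrences.

### 3.1 What typing gives

**Lemma 1.** *A typable term has the following properties, for suitable numbers $\rho(r)$.*

- **(L1)** *A $\lambda$ or a $\mathsf{let}\,\S$ binds at most one occurrence.*
- **(L2)** *A $\lambda$ of depth $i$ binds only occurrences of depth $i$. A $\mathsf{let}$ of depth $i$ binds only occurrences of depth $i+1$. Every $\mathsf{get}$ or $\mathsf{set}$ on $r$ has depth $\rho(r)$.*
- **(L3)** *Every box is a value and contains at most one occurrence bound outside it. The binder of that occurrence is a $\mathsf{let}\,!$ of the same depth as the box.*

*Proof.* We check three statements by induction on a derivation of $\Gamma\vdash^\delta M:A$.

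1. Every free variable is declared in $\Gamma$. Those of usage $\lambda$ occur only at depth 0, and the others only at depth 1. Those of usage $\lambda$ or $\S$ occur at most once.
2. Every $\mathsf{get}$ or $\mathsf{set}$ on $r$ has depth $\delta-\delta_r$.
3. Every box is a value with at most one free variable occurrence. That variable is bound by a $\mathsf{let}\,!$ of $M$ or has usage $!$ in $\Gamma$.

For 1, binary rules have disjoint contexts, and only variables of usage $!$ are contracted. A promotion takes variables of usage $\lambda$ from depth 0 to depth 1.

For 2, the term $r$ is typable only at index $\delta_r$, and only promotions change depths or the index. They add one to both.

For 3, a newly promoted box has the property by statement 1 for the premise. No later rule changes the usage of a $!$-variable, and only $\mathsf{let}\,!$ binds one.

Statement 1, applied to the premise of each binding rule, gives (L1) and the part of (L2) about binders. Statement 2 gives the rest of (L2). Statement 3 gives (L3) except for the equality of depths. For that, let the box have depth $i$ and the binder depth $j$. The binder is above the box, so $j\le i$. The occurrence is inside the box, so $j+1\ge i+1$. ∎

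### 3.2 What a step does

Plug the current term into the stack:

$$
\diamond[M]=M,\quad (V\cdot E)[M]=E[MV],\quad (N\odot E)[M]=E[NM],\quad(\dagger\cdot E)[M]=E[\dagger M].
$$

We view $\langle M,E,S\rangle$ as a forest. It consists of the tree $E[M]$ and one tree $V$ for each assignment $r\Leftarrow V$ in $S$. Depths in a stored tree are counted starting from $\rho(r)$.

We follow individual nodes through the run. Search steps leave the forest unchanged. Reduction steps act as follows.

- An arithmetic step deletes the operands and relabels the $\star$ node with the result.
- A $\mathsf{set}$ step moves its value to the store and relabels the $\mathsf{set}$ node as $()$.
- A $\mathsf{get}$ step deletes the $\mathsf{get}$ node and moves a stored value to its place.
- A step on $(\lambda x.N)V$ or $\mathsf{let}\ \S x=\S V\ \mathsf{in}\ N$ keeps $N$ and moves $V$ into the place of the occurrence of $x$, if there is one. By (L1) there is at most one. That occurrence and the rest of the redex are deleted.
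- A step on $\mathsf{let}\ {!x}={!V}\ \mathsf{in}\ N$ keeps $N$, deletes each occurrence of $x$, and puts a fresh copy of $V$ in its place. It deletes the $\mathsf{let}$ node and the whole box $!V$.

We call the last kind a *copy step* and say that it *consumes* the box $!V$. The depth of the step is the depth of that box.

A node is thus *born* either at the start or in a copy step. We identify a box over time by its root.

**Lemma 2.** *In a run from $\langle M,\diamond,\emptyset\rangle$, where $M$ satisfies (L1)–(L3), every forest satisfies (L1)–(L3). Moreover:*

- **(a)** *Nodes never change depth, and a copy of a node has the depth of its original.*
- **(b)** *A variable occurrence is born at the same time as its binder.*
- **(c)** *A box changes at most once in its life. The change replaces one leaf by a copy made in a copy step of the same depth as the box.*

*Proof.* Consider a reduction step on a forest satisfying (L1)–(L3). Only application and modal nodes lie above the redex. This has two consequences. First, any value $V$ that the step moves or copies is closed, since it is in the scope of no binder. Second, the redex lies in no box, since boxes are values and a value has redexes only beneath a $\lambda$.

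By (L2), $V$ or each of its copies arrives at the depth that $V$ had. This gives (a). Since $V$ is closed, no binder gains an occurrence, and every copied occurrence is copied together with its binder. This gives (b) and preserves (L1) and (L2).

Since the redex lies in no box, a surviving box can change only if it contains an occurrence being replaced. That occurrence is bound outside the box. By (L3), it is the only occurrence bound outside, and the step is a copy step of the same depth as the box. Afterwards the box is a closed value, so it cannot change again. This gives (c).

Every other box in the new forest is unchanged, or was copied together with the binders of its variables. So (L3) is preserved. ∎

### 3.3 Counting nodes

Fix a finite run from $\langle M,\diamond,\emptyset\rangle$, where $M$ is typable and has size $n$ and depth $d$.

**Lemma 3.** *At most $n^{2^d}$ nodes ever exist in the run.*

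*Proof.* Give *rank* 0 to the nodes of $M$, and rank $i+1$ to the nodes born in copy steps of depth $i$. Let $N_i$ be the number of nodes of rank at most $i$ in the whole run.

The contents of a box of depth $i$ have depth at least $i+1$. So by (a), every node satisfies $\text{rank}\le\text{depth}\le d$. Nodes born together have equal rank, and therefore:

$$\text{a node born together with a node of depth $i$ has rank at most $i$.}\tag{$*$}$$

We have $N_0=n$, and $N_d$ counts all nodes. It thus suffices to prove $N_{i+1}\le N_i^2$. Consider the copy steps of depth $i$.

*They make at most $N_i$ copies in total.* Each copy replaces a different variable occurrence, whose binder has depth $i$. By (b) and $(*)$, these occurrences have rank at most $i$.

*Each copy has at most $N_i-1$ nodes.* Let $B_1,\dots,B_m$ be the boxes that these steps consume, in order of consumption. Let $B_k$ have $a_k$ nodes at birth and $s_k$ nodes when consumed.

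The $a_k$ nodes of the newborn $B_k$ are born together with its root, so they have rank at most $i$ by $(*)$. These $m$ sets of nodes are disjoint: two of them are either born at different times, or are distinct boxes of equal depth in one forest, which cannot be nested. Hence

$$a_1+\dots+a_m\le N_i .$$

By (c), either $B_k$ never changes, or one of its leaves is replaced by a copy of the contents of some $B_l$ with $l<k$. So $s_k=a_k$, or $s_k\le a_k+s_l$ for some $l<k$. By induction on $k$,

$$s_k\le a_1+\dots+a_k\le N_i .$$

A copy of the contents of $B_k$ has $s_k-1\le N_i-1$ nodes, as claimed.

The nodes of rank $i+1$ are exactly the nodes of these copies, so

$$N_{i+1}\le N_i+N_i(N_i-1)=N_i^2 .\qquad ∎$$

### 3.4 Counting steps

Charge each reduction step to its $\lambda$, $\mathsf{let}$, $\star$, $\mathsf{get}$ or $\mathsf{set}$ node. The step deletes that node or turns it into a constant, so the node is charged only once.

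Charge each search step to the application or modal node whose stack frame it handles.

- An application node is charged when its frame $M\odot{}$ is pushed, and again when that frame becomes $V\cdot{}$. The frame then stays on the stack until the node is deleted.
- A modal node is charged when its frame is pushed and when it is popped. From then on it is the root of a value, so it is never pushed again.

Every node is therefore charged at most twice. By Lemma 3, every finite run has at most $2n^{2^d}$ steps. In particular there is no infinite run. This proves the Theorem. ∎

## 4. The degree is optimal

This section is not needed for the Theorem. It shows that the short argument loses nothing in the degree.

**Proposition.** *For each $d$ and each $k\ge1$ there is a closed well-typed program of depth $d$ and size $O_d(k)$ whose run has at least $2(k/2)^{2^d}-1$ steps. It uses neither regions nor recursive types.*

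*Proof.* Write $I=\lambda a.a$ and $U\circ W=\lambda a.U(Wa)$. Define the types

$$A_0=\mathsf N,\qquad F_j=A_j\multimap A_j,\qquad A_{j+1}={!F_j}\multimap\S F_j\multimap\S F_j,$$

and the closed values

$$
\begin{aligned}
f_0&=\lambda a.\,a+\overline1,\\
f_{j+1}&=\lambda c.\lambda u.\lambda v.\ \mathsf{let}\ {!y}=u\ \mathsf{in}\ \mathsf{let}\ \S w=v\ \mathsf{in}\ c\ \,{!(f_j\circ y)}\ \,\S(y\circ w),\\
e_0&=\lambda g.\,g\,\overline0,\\
e_{j+1}&=\lambda g.\,\bigl(\lambda z.\,\mathsf{let}\ \S h=z\ \mathsf{in}\ \S(e_j\,h)\bigr)\ \bigl(g\ (\lambda u.\lambda v.v)\ \,{!f_j}\ \,\S I\bigr).
\end{aligned}
$$

By induction, $f_j:F_j$ and $e_j:F_j\multimap\S^j\mathsf N$ at every index $\delta>j$, and $d(f_j)=d(e_j)=j$. Only $y$ needs contraction.

A *$k$-fold composite* of $f$ is a value built by $\circ$ from $k$ copies of $f$ and any number of copies of $I$. By induction on its construction, applying it to a value applies $f$ successively $k$ times. Put $\tau(k)=k(k+1)/2$.

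**Claim.** If $G$ is a $k$-fold composite of $f_j$, then $e_jG$ evaluates to $\S^j\,\overline{\tau^j(k)}$, where $\tau^j$ is the $j$-th iterate of $\tau$.

For $j=0$, the program adds 1 to 0 exactly $k$ times.

For $j+1$, let $\varphi(C)$ be the value of $f_{j+1}C$, for a closed value $C$. Then $G\,(\lambda u.\lambda v.v)$ evaluates to $\varphi^k(\lambda u.\lambda v.v)$. For closed values $Y$ and $W$,

$$\varphi(C)\ \,{!Y}\ \,\S W\quad\text{reduces to}\quad C\ \,{!(f_j\circ Y)}\ \,\S(Y\circ W).$$

If $Y$ and $W$ are $p$-fold and $q$-fold composites of $f_j$, the new arguments contain $(p+1)$-fold and $(p+q)$-fold composites. Starting from $(p,q)=(1,0)$, after $k$ rounds we reach $(k+1,\tau(k))$. Then $\lambda u.\lambda v.v$ returns $\S W'$, where $W'$ is a $\tau(k)$-fold composite of $f_j$. Evaluation continues with $\S(e_jW')$, and the induction hypothesis proves the claim.

Now take the program $e_d\,(f_d\circ\dots\circ f_d)$ with $k$ factors. It has depth $d$ and size $O_d(k)$. Since $\tau(k)\ge k^2/2$, its result contains the numeral $\tau^d(k)\ge2(k/2)^{2^d}$. The largest numeral is initially 1, and each step raises it by at most 1. The bound on the number of steps follows. ∎

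Hence the least possible degree of $P_d$ is exactly $2^d$.
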